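# Images of order zero maps without a commuting order unit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Courtney and Winter make a self-adjoint subspace $X$ of a C\*-algebra into a pre-C\*-algebra, given a positive element $e$ that is a local order unit for $X$, commutes with $X$, and satisfies $X^2\subset eX$. We extend their theorem and show that, for closed $X$, the first two hypotheses can both be deleted. The exact obstruction to $X$ being the image of an order zero map is then an outer derivation. We also eliminate $e$ altogether: a closed self-adjoint subspace is stable under $x\mapsto|x|$ if and only if its bidual is the image of a von Neumann algebra under an isometric order zero map. This gives intrinsic characterizations of the images of order zero complete order embeddings, with or without a unit.

## 1. Introduction

Throughout, $B\subset\mathcal B(H)$ is a C\*-algebra and $X\subset B$ is a nonzero self-adjoint linear subspace. We write $X^2=\{xy:x,y\in X\}$, and $[XH]$ for the closed span of $XH$. Order zero maps are completely positive by convention.

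An element $e\in B_+$ is a *local order unit* for $X$ if every self-adjoint $x\in X$ satisfies $x\le Re$ for some $R>0$. We call a subspace *modulus-stable* if it contains $|x|=(x^*x)^{1/2}$ whenever it contains $x$.

### Previous results

The main theorem of Courtney and Winter [CW, Theorem A] assumes that

1. $e$ is a local order unit for $X$,
2. $e$ commutes with $X$, and
3. $X^2\subset eX$.

It concludes that $X$ is a pre-C\*-algebra under the product determined by $xy=e(x\bullet y)$. If $X$ is complete in the new norm, for instance if it is closed, then it is the image of an order zero map [CW, Theorem B]. They deduce characterizations of the images of *unital* C\*-algebras under order zero maps and under order zero complete order embeddings [CW, Corollaries D and E]. Both involve all three conditions. These are the strongest results on such images that I know of.

Modulus-stability is understood in two classical cases. Kakutani [Kak] described the closed sublattices of $C(K,\mathbb R)$. Van Casteren [vC] proved that a closed modulus-stable subspace *containing the unit of $B$* is a C\*-subalgebra. There are also abstract characterizations of C\*-algebras among unital operator systems, such as the recent one of Tiersma [T]. These do not concern the position of $X$ in $B$, so they do not detect order zero images.

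### New results

If $e$ is a local order unit for $X$, then each $x\in X$ equals $e^{1/2}\hat xe^{1/2}$ for a unique $\hat x\in\mathcal B([eH])$. Put
$$\|x\|_e=\|\hat x\|,\qquad x\bullet y=e^{1/2}\hat x\hat y\,e^{1/2}.$$
Formally, $x\bullet y=xe^{-1}y$. If $e$ commutes with $X$, then $x=e\hat x$, and these are the norm and product of [CW].

**Theorem 1.** *Let $e\in B_+$ satisfy $X^2\subset eX$. Assume one of the following:*

- *(a) $X$ is closed;*
- *(b) $e$ is a local order unit and $X$ is $\|\cdot\|_e$-complete;*
- *(c) $e$ is a local order unit and $Xe\subset eX$.*

*Then $e$ is a local order unit, $X\bullet X\subset X$, and $(X,\bullet,\|\cdot\|_e)$ is a pre-C\*-algebra, with unit $e$ if $e\in X$.*

*In cases (a) and (b), $A=\{\hat x:x\in X\}$ is a C\*-algebra and $[XH]$ reduces $e$. Restricting to $[XH]$, we have:*

- *(i) $X=eA=Ae$, and there is a bounded derivation $\delta$ of $A$ with $\operatorname{Ad}(e^{it})|_A=\exp(it\delta)$.*
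- *(ii) $X$ is modulus-stable.*
- *(iii) $X$ is the image of some C\*-algebra under an order zero map if and only if $\delta$ is implemented by a multiplier of $A$.*

The inclusion in (c) holds if $e$ commutes with $X$ or if $e\in X$. Thus the elementary case (c) contains [CW, Theorem A]. Case (b) deletes hypothesis 2, and case (a) deletes both 1 and 2.

By (iii), $X$ is an order zero image whenever $A$ is commutative, a von Neumann algebra, or simple (the last by [S2]). Section 7 shows that the obstruction does occur.

The next theorem assumes no unit, order unit, commutation or multiplicative relation.

**Theorem 2.** *Let $W\subset\mathcal B(H)$ be a weak\*-closed self-adjoint subspace with $[WH]=H$. Then $W$ is modulus-stable if and only if*
$$W=hM$$
*for a von Neumann algebra $M$ and an injective positive $h\in M'$. The pair $(h,M)$ can be chosen with $\|hm\|=\|m\|$ for all $m\in M$, and it is then unique.*

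*Consequently, a closed self-adjoint $X\subset B$ is modulus-stable if and only if $X^{**}\subset B^{**}$ is the image of a von Neumann algebra under a normal order zero complete order embedding.*

In particular, a finite-dimensional or weak\*-closed self-adjoint subspace is an order zero image exactly when it is modulus-stable. In $M_n$, these subspaces are, up to unitary equivalence, $0\oplus\bigoplus_i(M_{n_i}\otimes h_i)$ with $h_i$ positive definite matrices.

**Theorem 3.** *Let $X\subset B$ be closed and self-adjoint.*

- *(i) If $e\in X_+$ is a local order unit, then $X$ is modulus-stable if and only if $X^2\subset eX$.*
- *(ii) $X$ is the image of a possibly non-unital C\*-algebra under an order zero complete order embedding if and only if $X$ is modulus-stable and linearly isometric to a C\*-algebra.*
- *(iii) $X$ is such an image of a unital C\*-algebra if and only if it is modulus-stable and its self-adjoint unit ball has a largest element.*
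- *(iv) If $X$ is separable and modulus-stable, then it has a dense self-adjoint subspace $X_0$ with a local order unit $e\in X_0$ such that $X_0^2\subset eX_0$. Thus Theorem 1(c) applies to $X_0$.*

Parts (i) and (iii) show that the commutation hypothesis in [CW, Corollary E] is redundant.

## 2. Tools

Besides textbook operator algebra theory, we use the following results.

* **Order zero maps** [WZ, Theorem 3.3]. An order zero map $\theta$ on a C\*-algebra $C$ has the form $g\pi(\cdot)$. Here $\pi$ is a \*-homomorphism into the multiplier algebra of $C^*(\theta(C))$, and $g$ is a positive multiplier commuting with $\pi(C)$. In particular $|\theta(c)|=\theta(|c|)$, so the image is modulus-stable. Isometric order zero maps are complete order embeddings [CW, Proposition 1.7].
* **Kadison–Sakai** [S1, Theorem 4.1.6]. Derivations of von Neumann algebras are inner.
* **Borchers–Arveson** [BR, Theorem 3.2.46]. If a strongly continuous unitary group with semibounded generator normalizes a von Neumann algebra $M$, then the induced automorphism group is implemented by a strongly continuous unitary group in $M$.
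* **Kadison** [Kad]. A surjective linear isometry between unital C\*-algebras is a unitary times a Jordan \*-isomorphism. It therefore preserves the operation $(x,y)\mapsto xy^*x$.
* **Carlson** [Ti, §5.8]. An entire function of exponential type that is bounded on $i\mathbb R$ and vanishes on $\mathbb Z$ is zero.

For an injective positive $a\in\mathcal B(H)$, write $\sigma_t=\operatorname{Ad}(a^{it})$. An operator $s$ is *entire* if $t\mapsto\sigma_t(s)$ extends to an entire function. Entire operators form a \*-algebra, and they satisfy
$$sa^\beta=a^\beta\sigma_{i\beta}(s),\qquad a^\beta s=\sigma_{-i\beta}(s)a^\beta\qquad(\beta\ge0).\tag{1}$$
Let $S$ be a weak\*-closed $\sigma$-invariant subspace. For $s\in S$, the Gaussian averages $\sqrt{n/\pi}\int\exp(-nt^2)\sigma_t(s)\,dt$ are entire, lie in $S$, and converge weak\* to $s$. If $s\in S$ is entire, then $\sigma_z(s)\in S$ for all $z\in\mathbb C$, by Hahn–Banach and the identity theorem.

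**Lemma 4.** *Let $a$ be injective and positive, and let $N\subset\mathcal B(H)$ be a C\*-algebra with $Na\subset aN$. Then all elements of $N$ are entire, and $\sigma_z|_N=\exp(iz\delta)$ for a bounded derivation $\delta$ of $N$.*

*If $N$ is weak\*-closed, then $a=h\exp(d)$, where $d=d^*\in N$ and $h$ is injective, positive and commutes with $N$.*

*Proof.* Taking adjoints gives $Na=aN$. Hence $sa=a\gamma(s)$ defines a linear bijection $\gamma$ of $N$. By the closed graph theorem, $\|\gamma^{\pm1}\|\le C$ for some $C$.

Fix $s\in N$ and put $p_j=\chi_{[1/j,\infty)}(a)$. The functions $F_j(z)=\sigma_z(p_jsp_j)$ are entire, with norm depending only on $\operatorname{Im}z$. Also $F_j(in)=p_j\gamma^n(s)p_j$ for $n\in\mathbb Z$. The three lines theorem gives
$$\|F_j(z)\|\le C^{|\operatorname{Im}z|}\|s\|.$$
By Vitali's theorem applied to matrix coefficients, $s$ is entire, $\sigma_z(s)$ satisfies the same bound, and $\sigma_{in}(s)=\gamma^n(s)\in N$.

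If $\varphi\in\mathcal B(H)^*$ annihilates $N$, Carlson's theorem gives $\varphi(\sigma_{iz}(s))\equiv0$. So $\sigma_z(N)\subset N$. Thus $\sigma_z|_N$ is an entire group of algebra automorphisms, which proves the first assertion.

If $N$ is weak\*-closed, then $\delta=[d,\cdot]$ for some $d\in N$. Since $\delta(s^*)=-\delta(s)^*$, we may replace $d$ by its real part. Now $\sigma_t(d)=d$, so $d$ commutes with $a$. Put $h=a\exp(-d)$. Then $h^{it}=a^{it}\exp(-itd)$ commutes with $N$ for all $t$, and hence so does $h$. ∎

**Lemma 5.** *If $A$ is a C\*-algebra of operators and $k$ is positive and invertible with $kA=Ak$, then $kA$ is modulus-stable.*

*Proof.* Represent $D=C^*(A,k)$ universally, and let $N$ be the weak\* closure of $A$. Then $kN=Nk$, so Lemma 4 gives $kN=hN$ with $h\ge0$ commuting with $N$. This space is modulus-stable because $|hn|=h|n|$. Hence so is $D\cap kN=k(D\cap N)=kA$. ∎

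## 3. Proof of Theorem 1

For $x\in X$, the relation $xx^*\in eX$ gives $[xH]\subset[eH]$. We may therefore assume that $e$ is injective. Whenever $e$ is a local order unit, put $S=\{\hat x:x\in X\}$. The hypothesis $X^2\subset eX$ then reads $SeS\subset eS$.

In case (c) we also have $Se\subset eS$, and so $eS\subset Se$ by taking adjoints. Thus $eSS\subset SeS\subset eS$. Therefore $S$ is a \*-algebra, which settles this case.

Now assume (a) or (b), and let $\|\cdot\|_X$ be the corresponding complete norm. It dominates a multiple of the operator norm. Define a bilinear map $\star$ on $X$, in general non-associative, by $xy=e(x\star y)$. The closed graph theorem and uniform boundedness give
$$\|x\star y\|_X\le C\|x\|_X\|y\|_X .$$

**Step 1: $e$ is a local order unit.** Fix $0\ne x=x^*\in X$ and put $R=C\|x\|_X$. Set $x_0=x$ and $x_n=x_{n-1}\star x$. Then $x^{n+1}=e^nx_n$ and $\|x_n\|=O(R^n)$.

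Let $\varepsilon>0$ and $\xi\in\chi_{(\varepsilon,\infty)}(|x|)H$. Write $\xi=x^{n+1}\zeta_n$ with $\|\zeta_n\|\le\varepsilon^{-n-1}\|\xi\|$. Then $\xi$ lies in the domain of $e^{-n}$, and
$$e^{-n}\xi=x_n\zeta_n,\qquad \|e^{-n}\xi\|=O((R/\varepsilon)^n).\tag{2}$$
So the spectral measure of $e$ at $\xi$ is supported in $[\varepsilon/R,\|e\|]$. In other words,
$$\chi_{(\varepsilon,\infty)}(|x|)\le\chi_{[\varepsilon,\infty)}(Re).$$
Integrating over $\varepsilon$ gives $|x|\le Re$.

Thus $e$ is a local order unit. In case (a), $S=\{s:e^{1/2}se^{1/2}\in X\}$ is closed, so (a) implies (b). From now on we take $\|\cdot\|_X=\|\cdot\|_e$ and transport $\star$ to the closed space $S$:
$$s_1es_2=e(s_1\star s_2),\qquad\|s_1\star s_2\|\le C\|s_1\|\|s_2\|.$$
Let $K\subset S$ be the closed span of $S\star S$.

**Step 2: supports.** The vectors $\xi$ of Step 1 span a dense subspace of $[XH]$. By the Weierstrass theorem on $[\varepsilon/R,\|e\|]$, the vector $e\xi$ is in the closed span of $\{e^{-n}\xi:n\ge1\}$. By (2), it lies in $[XH]$. So $[XH]$ reduces $e$, and we may assume $H=[XH]$.

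Similarly, $\xi$ is in the closed span of the vectors
$$e^{-n-1/2}\xi=\hat x_ne^{1/2}\zeta_n\qquad(n\geq1).$$
Since $\hat x_n\in K$, we get $[KH]=H$.

**Step 3: factoring $e$.** Put $A=C^*(S)$ and $M=A''$. We will show in Step 4 that $A=S$. For $r=s_1\star s_2$, put $r'=(s_2^*\star s_1^*)^*\in S$. Then
$$er=s_1es_2=r'e.\tag{3}$$
For $s\in S$ we get $ers=r'es=e(r'\star s)$, so $rs\in K$. Hence $K$ is a closed right ideal of $A$.

It has a left approximate unit $(u_i)\subset K$ of positive contractions, and $u_i\to1$ strongly by Step 2. Since $u_iA\subset S$, Kaplansky's theorem shows that the unit ball of $S$ is weak\* dense in that of $M$.

The set $\Gamma=\{em:m\in M,\ \|m\|\le C\}$ is weak\* compact. For a contraction $s\in S$, it contains $seu_i=e(s\star u_i)$, and hence $se$. By density it contains $me$ for every contraction $m\in M$. Thus $Me\subset eM$.

Lemma 4 now gives $e=hk$, with $k\in M$ positive and invertible, and $h\in M'$ positive and injective. In particular,
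$$s_1\star s_2=k^{-1}s_1ks_2.$$

**Step 4: $K=S=A$.** Suppose that the closed right ideal $K$ is proper. Then some state $\varphi$ of $A$ satisfies $\varphi(rr^*)=0$ for all $r\in K$. Extend $\varphi$ to $C^*(A,k)$ and let $(\pi,\eta)$ be its GNS representation, so that $\pi(K^*)\eta=0$.

Let $\zeta$ be any vector with $\pi(K^*)\zeta=0$. For $s\in S$ we have
$$\pi(s^*ks)\pi(k^{-1})\zeta=\pi((s^*\star s)^*)\zeta=0.$$
As $k$ is positive and invertible, this gives $\pi(S)\pi(k^{-1})\zeta=0$. Since $K^*\subset S$, we can repeat the argument with $\pi(k^{-1})\zeta$.

Thus $\pi(S)\pi(k^{-n})\eta=0$ for all $n\ge1$. The identity is in the closed span of these powers, so $\pi(S)\eta=0$. Then $\varphi$ vanishes on $A$, a contradiction. Hence $S=A$ is a C\*-algebra.

**Step 5: (i) and (ii).** By (3), $krk^{-1}\in A$ for $r\in S\star S$. These elements span a dense subspace of $A$, so $kAk^{-1}\subset A$. Taking adjoints gives $kA=Ak$, and therefore $eA=Ae$.

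Lemma 4 provides $\delta$. Together with (1), it gives $Ae^{1/2}=e^{1/2}A$. Hence $X=eA=h(kA)$, which is modulus-stable by Lemma 5.

**Step 6: (iii).** Suppose $\delta=[d,\cdot]$ for a multiplier $d$. As in Lemma 4, we may take $d=d^*$, and then $g=e\exp(-d)$ is positive and commutes with $A$. The order zero map $s\mapsto gs$ has image $gA=eA=X$.

Conversely, suppose $X$ is an order zero image. By [WZ], $X=gE$ for a C\*-algebra $E$ on $H=[XH]$ and a positive $g\in E'$. Necessarily $g$ is injective and $E$ is nondegenerate. As $g$ commutes with $X$, it commutes with $e=\lim eu_i$.

The bijection $T:A\to E$ defined by $es=gT(s)$ is bounded with bounded inverse, by the closed graph theorem. A weak\* cluster point $c$ of $(T(u_i))$ satisfies $e=gc$. Symmetrically, $g=ec'$ for some bounded $c'$. Injectivity of $e$ and $g$ shows that $c$ is invertible and commutes with $g$. It is positive because $g^{1/2}cg^{1/2}=e$.

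Now $E=cA=Ac$. Since $EE\subset E$, we have $AcA\subset A$, that is, $cAA\subset A$. So $Ac=cA\subset A$. Hence $c$ is a positive invertible multiplier of $A$, and $E=A$. Therefore $g$ commutes with $A$, and $e^{it}=g^{it}c^{it}$ gives $\delta=[\log c,\cdot]$. ∎

## 4. Recovering multiplication from the modulus

The following proposition is the core of Theorem 2. The first variation of the modulus at $a$ yields invariance under $\operatorname{Ad}(a^{it})$, and the second variation yields products.

**Proposition 6.** *Let $W\subset\mathcal B(H)$ be a weak\*-closed, self-adjoint, modulus-stable subspace, and let $a\in W_+$ be injective. Then*
$$S_a=\{s\in\mathcal B(H):a^{1/2}sa^{1/2}\in W\}$$
*is a von Neumann algebra invariant under $\sigma_t=\operatorname{Ad}(a^{it})$.*

*Proof.* Clearly $S_a$ is a weak\*-closed self-adjoint subspace containing $1$.

Put $L(y)=ay+ya$. This map is injective. Indeed, if $L(y)=0$, then $y$ commutes with $a^2$, hence with $a$, and so $2ay=0$.

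For $\lambda>0$ put $R_u=(\lambda^2+u^*u)^{-1}$. From $|u|=\frac2\pi\int_0^\infty(1-\lambda^2R_u)\,d\lambda$ we obtain
$$|u|-|v|=\frac2\pi\int_0^\infty\lambda^2R_u(u^*u-v^*v)R_v\,d\lambda.\tag{4}$$
Functional calculus gives
$$\|R_u\|\le\lambda^{-2},\qquad\|R_uu^*\|=\|uR_u\|\le\lambda^{-1},\qquad\|a^\beta R_a\|\le\lambda^{\beta-2}\quad(0\le\beta\le2).\tag{5}$$

We use the following observation twice.

$(*)$ *Suppose $u_t,v_t\in W$ tend to $a$ in norm as $t\downarrow0$. Suppose that $y_t=t^{-j}(|u_t|-|v_t|)$ is bounded, and that $t^{-j}(u_t^*u_t-v_t^*v_t)\to w$ in norm. Then $w\in L(W)$.*

To see this, note that $|u_t|y_t+y_t|v_t|=t^{-j}(u_t^*u_t-v_t^*v_t)$. So any weak\* cluster point $y\in W$ of $(y_t)$ satisfies $L(y)=w$.

**Step 1: first variation.** Let $E=a^{1/4}\mathcal B(H)a^{1/4}$. We claim that
$$x\in W\cap E\ \Longrightarrow\ ax,\ xa\in L(W).\tag{6}$$
Take $u=a+tx$ and $v=a$, with $0<t\le1$. Then $u^*u-v^*v=t(u^*x+x^*a)$. By (5),
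$$\|\lambda^2R_u(u^*x+x^*a)R_a\|\le\lambda\|xR_a\|+\|x^*aR_a\|=O(\lambda^{-3/4}).$$
The left side is also $O(\lambda^{-2})$, and both bounds are uniform in $t$. By (4), $t^{-1}(|u|-a)$ is bounded. So $(*)$ gives $ax+x^*a\in L(W)$.

Replacing $x$ by $ix$ gives $ax-x^*a\in L(W)$. Hence $ax\in L(W)$, and also $xa=L(x)-ax\in L(W)$.

**Step 2: invariance.** Fix $s\in S_a$ and put $x=a^{1/2}sa^{1/2}$. For $\operatorname{Re}r>0$, define
$$y(r)=\int_0^\infty\exp(-\tau a)\,ax\,\exp(-r\tau a)\,d\tau=a^{1/4}b(r)a^{1/4},$$
where
$$b(r)=\int_0^\infty a^{5/4}\exp(-\tau a)\,s\,a^{1/4}\exp(-r\tau a)\,d\tau.$$
For $\alpha>0$ we have
$$\|a^\alpha\exp(-\tau a)\|=O((1+\tau)^{-\alpha}).\tag{7}$$
So $b$ is norm holomorphic, and $y$ and all its derivatives take values in $E$.

Integrating the $\tau$-derivative of the integrand of $y(r)$ gives $ay(r)+ry(r)a=ax$. Differentiating at $r=1$, we get
$$L(y(1))=ax,\qquad L(y^{(n)}(1))=-n\,y^{(n-1)}(1)\,a\quad(n\ge1).$$
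By (6), injectivity of $L$ and induction, every $y^{(n)}(1)$ lies in $W$. Hahn–Banach and the identity theorem give $y(r)\in W$ for all $r>0$.

For $0<\beta<\frac12$, integrating first in $r$ and then in $\tau$ yields
$$\int_0^\infty r^{\beta-1}y(r)\,dr=\Gamma(\beta)\Gamma(1-\beta)\,a^{1/2+\beta}sa^{1/2-\beta}.$$
The double integral converges absolutely in norm, since by (7) its integrand is
$$O\big(r^{\beta-1}(1+r\tau)^{-1/2}(1+\tau)^{-3/2}\big).$$
Thus the function $z\mapsto a^{1/2+z}sa^{1/2-z}$, which is holomorphic on $|\operatorname{Re}z|<\frac12$, takes values in $W$ on $(0,\frac12)$. It therefore does so on the whole strip. Taking $z=it$ gives $\sigma_t(s)\in S_a$.

**Step 3: second variation.** Let $s\in S_a$ be entire, and put
$$s_0=(s+s^*)/2,\qquad c=s^*s-s_0^2.$$
By (1) and Step 2, $sa=a^{1/2}\sigma_{i/2}(s)a^{1/2}\in W$. Likewise $s_0a\in W$. So $u=(1+ts)a$ and $v=(1+ts_0)a$ lie in $W$, and
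$$u^*u-v^*v=t^2aca.$$
For $t\|s\|\le\frac12$ we have $a=u^*(1+ts^*)^{-1}=(1+ts_0)^{-1}v$. By (5), both $\|R_ua\|$ and $\|aR_v\|$ are at most $2/\lambda$. Hence
$$\|\lambda^2R_u\,aca\,R_v\|=O(\min(1,\lambda^{-2}))$$
uniformly in $t$. By (4) and $(*)$, $aca\in L(W)$.

To invert $L$ we use a kernel familiar from Tomita–Takesaki theory. The element $c$ is entire, and so is
$$d=\int_{\mathbb R}\frac{\sigma_t(c)}{2\cosh\pi t}\,dt.$$
The residue theorem for $\sigma_z(c)/\sinh\pi z$ on the strip $|\operatorname{Im}z|\le\frac12$ gives
$$\sigma_{i/2}(d)+\sigma_{-i/2}(d)=c.\tag{8}$$
By (1) and (8), $L(a^{1/2}da^{1/2})=aca$. Since $L$ is injective, $d\in S_a$. Step 2 and (8) now give $c\in S_a$.

We have shown that $s^*s-(\operatorname{Re}s)^2\in S_a$ for every entire $s\in S_a$. Applying this to $i\operatorname{Re}s$ gives $(\operatorname{Re}s)^2\in S_a$, and hence $s^*s\in S_a$. By polarization, products of entire elements of $S_a$ lie in $S_a$. Entire elements are weak\* dense and multiplication is separately weak\* continuous, so $S_a$ is an algebra. ∎

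## 5. Proof of Theorem 2

**Lemma 7.** *Let $M$ be a von Neumann algebra on $H$. Let $a\in\mathcal B(H)$ be injective and positive, with $a^{it}Ma^{-it}=M$ for all real $t$. Then $a=hk$ for injective positive $h\in M'$ and $k\in M$ such that $\|hm\|=\|m\|$ for all $m\in M$.*

*Proof.* The operator $\log a$ is bounded above. By the Borchers–Arveson theorem, $\sigma_t|_M=\operatorname{Ad}(k_1^{it})$ for an injective positive self-adjoint $k_1$ affiliated with $M$. The unitaries $k_1^{it}$ are fixed by $\sigma$, so $a^{it}k_1^{-it}$ is a unitary group in $M'$. Write it as $h_1^{it}$. Then $a=h_1k_1$, where products of commuting unbounded operators are taken in the joint functional calculus.

Let $P(\lambda)=\chi_{(\lambda,\infty)}(h_1)$, and let $Z(\lambda)$ be its central support, the projection onto $[M'P(\lambda)H]$. For a projection $q\in M$,
$$0\ne q\le Z(\lambda)\ \Longrightarrow\ qP(\lambda)\ne0.\tag{9}$$
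The family $Z(\lambda)$ is decreasing and right continuous, and $Z(0)=1$.

Its infimum $Z_\infty$ is zero. Otherwise $q=Z_\infty\chi_{(\mu,\infty)}(k_1)\ne0$ for some $\mu>0$, and (9) would give $\|a\|\ge\lambda\mu$ for all $\lambda$. Hence $Z(\lambda)=\chi_{(\lambda,\infty)}(c)$ for an injective positive self-adjoint $c$ affiliated with the centre of $M$.

Put $h=h_1c^{-1}$ and $k=ck_1$. Since $P(\lambda)\le Z(\lambda)$ for all $\lambda$, we have $h\le1$.

Given a nonzero projection $q\in M$ and $\rho>1$, choose $\lambda>0$ with $q'=q\chi_{(\lambda,\rho\lambda]}(c)\ne0$. By (9), $q'P(\lambda)\ne0$, and $h\ge1/\rho$ on its range. Hence $\|hq\|=1$.

Applying this to the spectral projections of $|m|$ gives $\|hm\|=\|m\|$. In particular, all bounded spectral truncations of $k$ have norm at most $\|a\|$, so $k\in M$. ∎

If $W=hM$ as in Theorem 2, then $W$ is modulus-stable because $|hm|=h|m|$. Conversely, let $W$ be modulus-stable. It contains the positive parts of its self-adjoint elements, so it is spanned by $W_+$.

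**Step 1: $W_+$ contains an injective element.** Take a maximal family of mutually orthogonal nonzero positive contractions in $W$. Let $a\in W$ be its strong sum, and let $p$ be the projection onto $\ker a$.

Fix $x\in W_+$ and put $y_n=(x-na)_+\in W$. Then $\|y_n\|\le\|x\|$ and $py_np\ge pxp$. Also $y_n(x-na)y_n=y_n^3\ge0$, so
$$\|a^{1/2}y_n\|^2\le\|x\|^3/n.$$
A weak\* cluster point $y\in W_+$ of $(y_n)$ therefore satisfies $ay=0$ and $pyp\ge pxp$. Maximality forces $y=0$, so $px=0$. Since $[WH]=H$, we conclude that $p=0$.

**Step 2: $W=hM$.** For any injective $b\in W_+$, let $W_b$ be the weak\* closure of
$$b^{1/2}S_bb^{1/2}=W\cap b^{1/2}\mathcal B(H)b^{1/2}.$$
By Proposition 6 and Lemma 7, $b=h_bk_b$ with $h_b\in S_b'$ and $k_b\in S_b$. The space $h_bS_b$ is weak\*-closed by Krein–Šmulian, being the image of a weak\*-continuous isometry. For every injective positive $k\in S_b$, the space $k^{1/2}S_bk^{1/2}$ is weak\* dense in $S_b$. It follows that
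$$W_b=h_bS_b.$$

Take $a$ from Step 1. Given $x\in W_+$, put $b=a+x$. Since $0\le a,x\le b$, both $a$ and $x$ lie in $W_b$. In particular $a=h_bk$ for an injective positive $k\in S_b$. Then
$$a^{1/2}S_ba^{1/2}=h_b\,k^{1/2}S_bk^{1/2}$$
is a weak\* dense subspace of $W_b$. It is contained in $W\cap a^{1/2}\mathcal B(H)a^{1/2}$, so $x\in W_b\subset W_a$. Thus $W=W_a=h_aS_a$, with the required norm identity.

**Step 3: uniqueness.** If $m\mapsto hm$ is isometric, then $h$ is the largest element of the self-adjoint unit ball of $W$. Also $M=\{m\in\mathcal B(H):hm\in W\}$, since $h$ is injective.

**Step 4: biduals.** Let $X$ be closed. Represent $B$ universally, so that $W=X^{**}$ is the weak\* closure of $X$ and $X=B\cap W$.

By Goldstine's theorem and convexity, each $w\in W$ is the strong\* limit of a bounded net $(x_i)$ in $X$. Then $|x_i|\to|w|$ strongly. So if $X$ is modulus-stable, then so is $W$. Applying the first part on $[WH]$ gives a normal isometric order zero map $m\mapsto hm$ onto $W$, which is a complete order embedding.

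Conversely, if $W$ is an order zero image, then it is modulus-stable, and so is $X=B\cap W$. ∎

## 6. Proof of Theorem 3

The implication "$X^2\subset eX$ implies modulus-stable" in (i) is Theorem 1(ii). The "only if" parts of (ii) and (iii) follow from modulus-stability of order zero images; in (iii), the largest element is the image of the unit.

For the remaining assertions, $X$ is modulus-stable. We work on $[XH]$ in the universal representation of $B$, and write $W=X^{**}=hM$ with $\Phi(m)=hm$ isometric. Put $A=\Phi^{-1}(X)$. This is a closed, self-adjoint, modulus-stable subspace of $M$.

For $e\in X_+$, we have
$$z\in W\cap e^{1/2}\mathcal B(H),\quad ez\in B\ \Longrightarrow\ z\in X.\tag{10}$$
Indeed, $(e+\varepsilon)^{-1}ez\in B$ converges in norm to $z$ as $\varepsilon\downarrow0$, and $B\cap W=X$.

**(i)** By Baire's theorem, there is $R$ such that $x\le Re$ for all self-adjoint contractions $x\in X$. By Goldstine's theorem the same holds in $W$, so $h\le Re$. Writing $e=hk$ with $k\in M$, we get $k\ge1/R$.

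For $x=hm$ and $y=hn$ in $X$, put
$$z=hk^{-1}mn=ek^{-2}mn.$$
Then $z\in W$ and $ez=xy$. By (10), $z\in X$.

**(ii)** Let $T:C\to X$ be a surjective linear isometry from a C\*-algebra. Apply Kadison's theorem to $\Phi^{-1}T^{**}:C^{**}\to M$, which maps $C$ onto $A$. It shows that $mn^*m\in A$ whenever $m,n\in A$.

So, for $m\in A$, all odd powers of $|m|$ lie in $A$. On $[0,\|m\|]$ the function $t^2$ is a uniform limit of odd polynomials. Hence $m^*m\in A$. By polarization $A$ is a C\*-algebra, and $\Phi|_A$ is the required embedding.

**(iii)** Let $e$ be the largest element of the self-adjoint unit ball of $X$. It is a local order unit. By Goldstine's theorem it is also the largest element of the self-adjoint unit ball of $W$, so $e=h$ and $1\in A$. By (i), $X^2\subset hX$, which says that $A$ is an algebra. Again $\Phi|_A$ is the required embedding.

**(iv)** Let $(x_n)$ be dense in the positive unit ball of $X$, and put $e=\sum_n2^{-n}x_n$. Then $e$ is injective on $[XH]$. By Proposition 6, $S_e$ is a von Neumann algebra invariant under $\sigma_t=\operatorname{Ad}(e^{it})$. Put
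$$X_0=X\cap\{e^{1/2}se^{1/2}:s\in S_e\text{ entire}\}.$$
This self-adjoint subspace contains $e$ as a local order unit. For $x,y\in X_0$, equation (1) gives
$$xy=ez,\qquad z=e^{1/2}\sigma_i(\hat x)\hat y\,e^{1/2}\in W.$$
By (10), $z\in X_0$.

For density, write $x_n=e^{1/2}se^{1/2}$ with $s\in S_e$. The element $\sigma_t(x_n)=e^{1/2+it}se^{1/2-it}$ lies in $W$ and is norm continuous in $t$. It is the norm limit of $e^{\varepsilon+it}x_ne^{\varepsilon-it}\in B$ as $\varepsilon\downarrow0$, so it lies in $X$. The Gaussian averages of $x_n$ therefore lie in $X_0$ and converge to $x_n$ in norm. Since $X_+$ spans $X$, the subspace $X_0$ is dense. ∎

## 7. Examples

**The obstruction occurs.** Let $B$ be the algebra of convergent sequences in $M_2$, and let $e$ be the constant sequence with value $e_0=\operatorname{diag}(1,\frac12)$. Put
$$X=\{x\in B:\lim x_n\in\mathbb Ce_0\}.$$
Then $X$ is closed, contains $e$, and satisfies $X^2\subset eX$. The algebra $A$ of Theorem 1 is the unital algebra of sequences with scalar limit, and $\delta=[\log e,\cdot]$.

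If $d\in A$ implemented $\delta$, then every $d_n-\log e_0$ would be scalar. This contradicts the fact that $\lim d_n$ is scalar. So $X$ is modulus-stable and is a C\*-algebra under $\bullet$, but it is not an order zero image. By [CW, Theorem B], no choice of $e$ satisfies the hypotheses of Courtney and Winter for this $X$. The example also shows that the passage to the bidual in Theorem 2 is necessary.

In fact, every derivation $\delta$ of a C\*-algebra $A$ with $\delta(s^*)=-\delta(s)^*$ arises in Theorem 1(a). Write $\delta=[d,\cdot]$ with $d=d^*\in A^{**}$, and take $B=A^{**}$, $e=\exp(d)$ and $X=eA$.

**The alternatives (a)–(c) cannot simply be omitted.** For $X=t\,\mathbb C[\log t]\subset C[0,1]$ and $e=t$, we have $X^2\subset eX$, but $e$ is not a local order unit.

Nor is a local order unit enough by itself. Take $x=x^*$ and $f\ge1$ such that all words in $x$ and $f$ are linearly independent. For example, take $x=\ell_1+\ell_1^*$ and $f=3+\ell_2+\ell_2^*$, where $\ell_1,\ell_2$ are the creation operators on the full Fock space over $\mathbb C^2$. Let $X$ be spanned by $x$, $fx^2$, $x^2f$ and all words with at least three letters $x$. Then $e=f^{-1}$ is a local order unit and $X^2\subset eX$, but $x\bullet x=xfx\notin X$.
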